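\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Sharp asymptotic behaviour of large solutions of the
Fokker--Planck--Boltzmann equation in the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the large-time behaviour of the solutions of the
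Fokker--Planck--Boltzmann equation constructed by DiPerna and Lions, for all
initial data with finite mass, second moments and entropy. With or without
friction, they converge to the Gaussian fundamental solution at the optimal speed,
which is $t^{-1}$ in relative entropy and $t^{-1/2}$ in $L^1$. The constants depend
neither on the collision kernel nor on the dimension. Without friction, and for
cutoff kernels including hard spheres, the solution is moreover within
$O(t^{-1}\log t)$ of the collisionless solution with the same datum, which gives the
exact leading term of the error. Earlier asymptotic results for this equation were
perturbative. The proof splits the entropy relative to a time-dependent Gaussian into
a kinetic and a spatial part, and controls the second one by optimal transport,
using only the conservation laws.
\end{abstract}

\tableofcontents

\section{Introduction}

This article is concerned with the asymptotic behaviour, as $t\to\infty$, of a
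finite mass of gas whose particles collide with each other and are also subject to a
random force. Its density $f(t,x,v)\ge0$, with $x,v\in\R^d$ and $d\ge2$, solves the
Fokker--Planck--Boltzmann equation
\begin{equation}\label{eq:FPB}
\begin{cases}
\partial_t f+v\cdot\nabla_x f=\Delta_v f+\kappa\dv_v(vf)+Q_B(f,f),& t>0,\\
f(0,\cdot)=f_0 .
\end{cases}
\end{equation}
Here $\kappa\in\{0,1\}$ is the friction coefficient and
\[
Q_B(f,f)=\int_{\R^d}\int_{\mathbb S^{d-1}}B(v-v_*,\sigma)\,(f'f'_*-ff_*)\dd\sigma\dd v_*
\]
is the Boltzmann operator. As usual, $f_*,f',f'_*$ are the values of $f$ at $v_*$ and
at $\frac12(v+v_*)\pm\frac12|v-v_*|\sigma$, and the kernel $B(z,\sigma)\ge0$ depends
only on $|z|$ and $z\cdot\sigma$. Our only assumptions on the datum are
\begin{equation}\label{eq:data}
f_0\ge0,\qquad \iint f_0=1,\qquad \iint f_0\,\big(|x|^2+|v|^2+|\log f_0|\big)<\infty .
\end{equation}
Other values of the mass, the diffusion coefficient and the friction reduce to these
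by a rescaling, which only changes $B$.

The frictionless equation is the one for which DiPerna and Lions~\cite{DL88}
introduced renormalized solutions, shortly before treating the Boltzmann equation
itself~\cite{DL89}. For cutoff kernels they proved global existence under
\eqref{eq:data}. To our knowledge the large-time behaviour of these solutions has
remained open, even as regards the identification of the profile.

The available results are perturbative. Hamdache~\cite{Ham} constructed solutions
near vacuum, and Ha, Lee and Noh~\cite{HLN} studied the $L^1$ stability of mild
solutions. Li and Matsumura~\cite{LM} showed that solutions starting near a global
Maxwellian approach a self-similar one, and Xiong, Wang and Wang~\cite{XWW} obtained
optimal decay rates near a Maxwellian for all cutoff potentials. For the related
problem of a gas on the torus in contact with a thermal reservoir, the results of
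Fr\"ohlich and Gang~\cite{FG} and of Evans and Pilakoutas~\cite{EP} require the
self-collisions to be weak. For the Boltzmann equation on the torus, the large-data
rates of Desvillettes and Villani~\cite{DV05} are conditional on uniform smoothness
and positivity.

No such bounds are known for renormalized solutions, whose collision term is not even
known to be integrable. Dispersion makes collisions rare on average, but a small part
of the gas could remain very dense, and there the nonlinear term would dominate. We
show that this cannot slow down the convergence at all.

\subsection{The fundamental solution}

Let $P_t$ be the semigroup of the linear equation obtained by setting $B=0$. Its
fundamental solution is the Gaussian
\begin{equation}\label{eq:G}
G_\tau(x,v)=\frac{1}{(2\pi)^d(a\theta)^{d/2}}
\exp\Big(-\frac{|x|^2}{2a}-\frac{|v-\eta x|^2}{2\theta}\Big),
\qquad \eta=\frac ba,\quad\theta=c-\frac{b^2}{a},
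\end{equation}
where $a,b,c$ are the functions of $\tau>0$ that vanish at $\tau=0$ and solve
\begin{equation}\label{eq:abc}
a'=2b,\qquad b'=c-\kappa b,\qquad c'=2-2\kappa c .
\end{equation}
Explicitly,
\begin{align}
\kappa=0:&\quad a=\tfrac23\tau^3,\quad b=\tau^2,\quad c=2\tau;\label{eq:abc0}\\
\kappa=1:&\quad a=2\tau-3+4e^{-\tau}-e^{-2\tau},\quad b=(1-e^{-\tau})^2,\quad
c=1-e^{-2\tau}.\label{eq:abc1}
\end{align}
For each $x$ the function $G_\tau$ is a Maxwellian in $v$, so it solves
\eqref{eq:FPB} for every kernel. So do the translates $P_t[G_1(\cdot-z)]$,
$z\in\R^{2d}$. We write $H(f|g)=\int f\log(f/g)$ for the relative entropy. Under
\eqref{eq:data} the number
\[
H_0:=H(f_0|G_1)
\]
is finite.

\subsection{The notion of solution}

We denote by $L^1_2$ the space $L^1$ with weight $1+|x|^2+|v|^2$, and we put
\[
(\rho,j,\Pi)=\int(1,v,v\otimes v)f\dd v,\qquad h(f)=-\int f\log f,\qquad
I(f)=4\iint|\nabla_v\sqrt f|^2 .
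\]
The following definition collects the properties of \eqref{eq:FPB} on which the
entropy estimates rest.

\begin{dfn}\label{def:adm}
A curve of probability densities $f\in C([0,\infty);L^1_2)$ with $h(f(0))$ finite is
an \emph{admissible flow} if:
\begin{itemize}
\item[(i)] $\partial_t\rho+\dv j=0$ and $\partial_tj+\dv\Pi=-\kappa j$ in the sense
of distributions;
\item[(ii)] $E(t)=\iint|v|^2f$ satisfies $E'=2d-2\kappa E$;
\item[(iii)] $h(f(t))\ge h(f(s))+\int_s^tI(f)-\kappa d\,(t-s)$ for all $0\le s\le t$.
\end{itemize}
\end{dfn}

Smooth, rapidly decaying solutions of \eqref{eq:FPB} are admissible. This remains
true if $Q_B$ is replaced by any operator which conserves mass, momentum and energy
locally and satisfies the $H$-theorem, such as the Landau or BGK operators.

In the DiPerna--Lions construction one replaces $Q_B(f,f)$ by
\begin{equation}\label{eq:Qn}
Q_n(f)=\Big(1+\frac1n\int|f|\dd v\Big)^{-1}Q_{B_n}(f,f),
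\end{equation}
where the $B_n$ are bounded kernels approximating $B$, for instance $\min(B,n)$, and
then lets $n\to\infty$. We check in Proposition~\ref{prp:approx} that the approximate
solutions are admissible flows, for both values of $\kappa$.

\begin{dfn}\label{def:limit}
We call $f$ a \emph{limit solution} with datum $f_0$ if there are admissible flows
$f^n$ such that $f^n(0)\rightharpoonup f_0$ in $L^1$, $H(f^n(0)|G_1)\to H_0$, and for
every $t$ the function $f(t)$ is a weak $L^1$ limit of a subsequence of $f^n(t)$. If
the $f^n$ solve the equations with collision terms \eqref{eq:Qn}, we call $f$ a
\emph{DiPerna--Lions solution}.
\end{dfn}

Such limits exist for every datum satisfying \eqref{eq:data}: take $f^n(0)=f_0$ and
use the Dunford--Pettis theorem. For $\kappa=0$ and the kernels treated
in~\cite{DL88}, this limit produces renormalized solutions of \eqref{eq:FPB}. We shall
not need that fact.

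\begin{rem}
Uniqueness of renormalized solutions is not known. Our results hold for every
solution produced by the approximation, along any subsequence. We make no claim about
renormalized solutions which might not arise in this way. If the data are regularised
so that $H(f^n(0)|G_1)$ is merely bounded, everything below holds with $H_0$ replaced
by the upper limit of this sequence.
\end{rem}

\subsection{Outline of the entropy estimates}

Since $\log G_\tau$ is a collision invariant, the entropy $H(f(t)|G_{t+1})$ does not
increase. We split it as $H_x+H_v$. The first term compares $\rho$ with the spatial
marginal of $G$. The second one compares $f$ with $\rho$ times the time-dependent
Maxwellian of mean $\eta x$ and temperature $\theta$. The logarithmic Sobolev
inequality in $v$ shows that $H_v$ is dissipated. Entropies relative to the product
of a marginal and a transient profile are also used in~\cite{CGM} for the heat
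equation in hyperbolic space. Time-dependent Lyapunov functionals for the Boltzmann
equation are studied in~\cite{Dol}, and the self-similar variables of the Kolmogorov
equation are discussed in~\cite{BCD}.

The term $H_x$ is not dissipated. Following the strategy of Desvillettes and
Villani~\cite{DV01}, we recover it from a differential inequality of second order. If
$D$ is half the squared Wasserstein distance between the rescaled density and the
standard Gaussian, we prove that
\begin{equation}\label{eq:intro}
D''+\Lambda D'\le\omega^2\,(2H_v-H_x-D)
\end{equation}
for explicit functions $\Lambda(t)$ and $\omega(t)$.

The use of $D'$ as a corrector of the entropy, and the estimate of $D''$ through the
Brenier map, are due to Lu~\cite{Lu} for the linear Langevin equation with a convex
confinement; see~\cite{LL,BN} for further developments. The pairing of a momentum
flux with the Hessian of a Brenier potential also appears in the work of
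Serre~\cite{Serre}. Here we need an inequality which follows from
Definition~\ref{def:adm}(i) alone, with no regularity, and which is an equality on the
translates of $G$. The first property makes it blind to the collisions. The second one
allows us to reach the exact exponent with a Lyapunov functional of the kind used for
the heavy-ball equation~\cite{ADR}.

\subsection{Main results}

Our first result is proved in Section~\ref{sect:rates}, as a consequence of
Theorem~\ref{thm:adm}.

\begin{thm}[Convergence with rates]\label{thm:main}
Let $\kappa\in\{0,1\}$, let $f_0$ satisfy \eqref{eq:data} and let $f$ be a limit
solution with datum $f_0$. Then, for all $t\ge0$,
\[
H\big(f(t)\,|\,G_{t+1}\big)\le\frac{C_\kappa H_0}{1+t},\qquad
\|f(t)-G_{t+1}\|_{L^1}\le\Big(\frac{2C_\kappa H_0}{1+t}\Big)^{1/2},
\]
where $C_0=20$ and $C_1$ is an absolute constant. If $\kappa=1$ we also have, with an
absolute constant $C$,
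\[
\Big\|f(t)-\frac{e^{-|x|^2/4(t+1)}}{(4\pi(t+1))^{d/2}}\,
\frac{e^{-|v|^2/2}}{(2\pi)^{d/2}}\Big\|_{L^1}\le C\Big(\frac{H_0+d}{1+t}\Big)^{1/2}.
\]
\end{thm}

The constants do not depend on $B$, so the estimates persist in any limit of kernels,
including the non-cutoff and grazing limits. The rates are attained by every solution
whose first moments do not cancel. Put
\[
p=\iint vf_0,\qquad q=\iint xf_0 .
\]

\begin{thm}[Optimality]\label{thm:opt}
In the setting of Theorem~\ref{thm:main}, assume that $p+\kappa q\ne0$. Then
\[
\liminf_{t\to\infty}\sqrt t\,\|f(t)-G_{t+1}\|_{L^1}>0,\qquad
\liminf_{t\to\infty}t\,H\big(f(t)\,|\,G_{t+1}\big)>0 .
\]
\end{thm}

Without friction we can identify the leading term of the error. For this we assume
that, uniformly in $n$,
\begin{equation}\label{eq:kernel}
\int_{\mathbb S^{d-1}}B_n(z,\sigma)\dd\sigma\le A(z):=A_0(1+|z|)+A_1(z),\qquad
0\le A_1\in L^1(\R^d).
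\end{equation}
With $B_n=\min(B,n)$, this covers hard spheres and all the cutoff potentials
$|z|^\alpha$ with $-d<\alpha\le1$.

\begin{thm}[Comparison with the collisionless solution]\label{thm:lin}
Let $\kappa=0$, assume \eqref{eq:data} and \eqref{eq:kernel}, and let $f$ be a
DiPerna--Lions solution. There is $C=C(d,A_0,\|A_1\|_{L^1},H_0)$ such that
\[
\|f(t)-P_tf_0\|_{L^1}\le C\,\frac{\log(2+t)}{1+t}\qquad\text{for all }t\ge0 .
\]
As a consequence,
\[
\|f(t)-G_{t+1}\|_{L^1}=\frac{2|p|}{\sqrt{\pi t}}+O\Big(\frac{\log t}{t}\Big)
\qquad\text{as }t\to\infty .
\]
\end{thm}

We do not know whether the logarithm can be removed.

\subsection{Organisation of the article}

Section~\ref{sect:entropy} contains the splitting of the entropy and the first-order
estimates. Inequality \eqref{eq:intro} is proved in Section~\ref{sect:accel}. In
Section~\ref{sect:rates} we combine them to obtain Theorems~\ref{thm:main}
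and~\ref{thm:opt}, and Section~\ref{sect:lin} deals with Theorem~\ref{thm:lin}. The
properties of the approximate solutions are left for the Appendix.

\section{Entropy relative to the fundamental solution}\label{sect:entropy}

In this section and the next one $f$ is an admissible flow. We set $\tau=t+1$, we
evaluate $a,b,c,\eta,\theta$ at $\tau$, and we write $G=G_\tau$. Let
\[
R=\sqrt a,\qquad\omega=\sqrt{\theta/a},\qquad\gamma=1/\theta,\qquad\Lambda=2\eta+\kappa .
\]
From \eqref{eq:abc} we get $\theta'=2-2(\kappa+\eta)\theta$ and
\begin{equation}\label{eq:coeff}
R'=\eta R,\qquad R''+\kappa R'=\frac\theta R,\qquad\frac{\omega'}{\omega}=\gamma-\Lambda .
\end{equation}

Testing Definition~\ref{def:adm}(i) with $|x|^2$ and $x$, cut off at infinity, shows
that $m=\iint|x|^2f$ and $m_1=\iint x\cdot v\,f$ satisfy
\begin{equation}\label{eq:moments}
m'=2m_1,\qquad m_1'=E-\kappa m_1 .
\end{equation}
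Thus $m$, $m_1$ and $E$ evolve exactly as for the linear equation. We shall use the
quantities
\[
\xi=\frac m{2a},\qquad \K=\iint|v-\eta x|^2f=E-\eta m'+\eta^2m,
\]
and the conditional entropy $\mathcal S(f)=h(f)-h(\rho)$ of $v$ given $x$. Then
$H:=H(f|G)=H_x+H_v$, where
\begin{equation}\label{eq:split}
H_x=\xi-h(\rho)+\frac d2\log(2\pi a),\qquad
H_v=\frac{\K}{2\theta}-\mathcal S(f)+\frac d2\log(2\pi\theta).
\end{equation}
The term $H_x$ is the entropy of $\rho$ relative to the Gaussian $\mathcal N(0,aI)$.
The term $H_v$ is the $\rho$-average of the entropy of $f(x,\cdot)/\rho(x)$ relative
to $\mathcal N(\eta x,\theta I)$. Both are nonnegative.

\begin{lem}\label{lem:diss}
The function $H$ is nonincreasing, and $H'\le-2\gamma H_v$ in the sense of
distributions.
\end{lem}

\begin{proof}
Let $\Psi=-\log G$. The linear equation for $G$ reads
\[
\partial_t\Psi+v\cdot\nabla_x\Psi-\kappa v\cdot\nabla_v\Psi
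=\Delta_v\Psi-|\nabla_v\Psi|^2-\kappa d .
\]
Since $\Psi$ is a combination of $1$, $|x|^2$, $x\cdot v$ and $|v|^2$, the moment
equations give
\[
\frac{\mathrm d}{\mathrm dt}\iint\Psi f
=\iint\big(2\Delta_v\Psi-|\nabla_v\Psi|^2-\kappa d\big)f
=\frac{2d}\theta-\frac{\K}{\theta^2}-\kappa d .
\]
Together with Definition~\ref{def:adm}(iii), this yields
$H(t)+\int_s^tJ\le H(s)$ for $s\le t$, where
\[
J=I(f)-\frac{2d}\theta+\frac{\K}{\theta^2}=\iint f\,\Big|\nabla_v\log\frac fG\Big|^2 .
\]
For a Gaussian of covariance $\theta I$, the relative entropy is at most $\theta/2$
times the relative Fisher information~\cite{Gross}. Applying this for each $x$ we get
$J\ge2H_v/\theta$.
\end{proof}

In particular $H_x$, $H_v$, $h(\rho)$ and $\mathcal S(f)$ are locally bounded in time.
Let now $\mu=\mathcal N(0,I)$, let $\tilde\rho$ be the image of $\rho$ under
$x\mapsto x/R$, and define
\[
D(t)=\frac12W_2^2(\tilde\rho(t),\mu),
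\]
where $W_2$ is the quadratic Wasserstein distance.

\begin{lem}\label{lem:D}
The function $D$ is locally Lipschitz, $D\le H_x$, and $|D'|\le2\omega\sqrt{DH_v}$ for
almost every $t$.
\end{lem}

\begin{proof}
The bound $D\le H_x$ is Talagrand's inequality $W_2^2(\cdot,\mu)\le2H(\cdot|\mu)$,
see~\cite{Tal}. Let $u=j/\rho$. The entropy of a probability density with mean $u$
relative to $\mathcal N(\eta x,\theta I)$ is at least $|u-\eta x|^2/2\theta$, so
\begin{equation}\label{eq:current}
\int\rho\,|u-\eta x|^2\dd x\le2\theta H_v .
\end{equation}
The density $\tilde\rho$ solves a continuity equation whose velocity at the point
$x/R$ is $(u-\eta x)/R$. The $W_2$-speed of such a curve is bounded by the $L^2$ norm
of its velocity~\cite[Theorem~8.3.1]{AGS}. Hence
$|(\sqrt{2D})'|\le\omega\sqrt{2H_v}$.
\end{proof}

\section{The acceleration of the spatial density}\label{sect:accel}

It is convenient to work first in the original variables, where the conservation laws
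have constant coefficients and commute with convolutions. Consider the maximal
correlation
\[
\Phi(t)=\sup\Big\{\int x\cdot y\dd\pi(x,y):\ \pi\text{ has marginals }\rho(t)
\text{ and }\mu\Big\},
\]
so that
\begin{equation}\label{eq:DPhi}
D=\xi+\frac d2-\frac\Phi R .
\end{equation}

\begin{prp}\label{prp:Phi}
For every continuous function $\lambda:(0,\infty)\to(0,\infty)$,
\[
\Phi''+\kappa\Phi'\ge\lambda\Big[d-d\log\lambda+2\mathcal S(f)-h(\rho)
-\frac d2\log(2\pi e)\Big]
\]
in the sense of distributions on $(0,\infty)$.
\end{prp}

\begin{proof}
\emph{Step 1: regularisation.} Let $\chi\in C_c^\infty(-1,1)$ and
$\zeta(x)=c_d\,e^{-\sqrt{1+|x|^2}}$ be probability densities, and let
$\chi_\varepsilon$, $\zeta_\varepsilon$ be their rescalings. For $t>\varepsilon$ let
$f_\varepsilon$ be the convolution of $f$ with
$\chi_\varepsilon(t)\zeta_\varepsilon(x)$. Its moments
$\rho_\varepsilon,j_\varepsilon,\Pi_\varepsilon$ are smooth and satisfy
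Definition~\ref{def:adm}(i), and $\rho_\varepsilon$ is positive and bounded. Put
\[
u_\varepsilon=j_\varepsilon/\rho_\varepsilon,\qquad
\Theta=\Pi_\varepsilon-\rho_\varepsilon\,u_\varepsilon\otimes u_\varepsilon .
\]
Then $\Sigma=\Theta/\rho_\varepsilon$ is the covariance matrix of the density
$f_\varepsilon(t,x,\cdot)/\rho_\varepsilon(t,x)$, and
\begin{equation}\label{eq:euler}
\rho_\varepsilon\big(\partial_tu_\varepsilon+u_\varepsilon\cdot\nabla u_\varepsilon
+\kappa u_\varepsilon\big)=-\dv\Theta .
\end{equation}
Since $|\nabla\zeta|\le\zeta$, the quantities $|\nabla\rho_\varepsilon|$,
$|\nabla j_\varepsilon|$ and $|\nabla\Pi_\varepsilon|$ are bounded by a constant
$C_\varepsilon$ times $\rho_\varepsilon$,
$(\rho_\varepsilon\tr\Pi_\varepsilon)^{1/2}$ and $\tr\Pi_\varepsilon$, respectively.
Also $\rho_\varepsilon|u_\varepsilon|^2\le\tr\Pi_\varepsilon$. Therefore
\begin{equation}\label{eq:dom}
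|\Theta|+|\nabla\Theta|\le C_\varepsilon\tr\Pi_\varepsilon ,
\end{equation}
and the right-hand side is continuous in time with values in $L^1(\R^d)$.

Let $\mu_\ell$ be $\mu$ conditioned on the ball of radius $\ell$, and let
$\Phi_{\varepsilon,\ell}(t)$ be the maximal correlation of $\rho_\varepsilon(t)$ and
$\mu_\ell$.

\emph{Step 2: a lower barrier.} Fix $t_0>\varepsilon$ and write
$\rho_*=\rho_\varepsilon(t_0)$. By the theorems of Brenier and McCann
\cite[Theorems~2.12 and~4.8]{Vil}, there is a convex function $\varphi$ on $\R^d$ such
that $|\nabla\varphi|\le\ell$, the map $\nabla\varphi$ transports $\rho_*$ optimally
to $\mu_\ell$, and
\begin{equation}\label{eq:MA}
\rho_*=\mu_\ell(\nabla\varphi)\det\nabla^2\varphi\qquad\text{almost everywhere}.
\end{equation}
Here $\nabla^2\varphi$ is the absolutely continuous part of the Hessian measure
$D^2\varphi$.

Let $X(t,x)$ be the flow of $u_\varepsilon$ with $X(t_0,x)=x$. The field
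$u_\varepsilon$ is smooth and $\rho_\varepsilon|u_\varepsilon|$ is integrable. Hence,
on a fixed interval around $t_0$, the flow is defined for almost every $x$ and
transports $\rho_*$ to $\rho_\varepsilon(t)$ \cite[Proposition~8.1.8]{AGS}. It follows
that
\[
g(t):=\int X(t,x)\cdot\nabla\varphi(x)\,\rho_*(x)\dd x\le\Phi_{\varepsilon,\ell}(t),
\qquad\text{with equality at }t=t_0 .
\]
By \eqref{eq:euler}, $\partial_t^2X+\kappa\partial_tX=Y$, where
$Y(t,x)=-(\rho_\varepsilon^{-1}\dv\Theta)(t,X(t,x))$. The function $Y$ is continuous
in $t$ for almost every $x$. Its norm in $L^1(\rho_*)$ equals
$\|\dv\Theta(t)\|_{L^1}$, which is continuous by \eqref{eq:dom} and dominated
convergence. By Scheff\'e's lemma, $Y$ is continuous with values in $L^1(\rho_*)$. As
$\nabla\varphi$ is bounded, $g$ is of class $C^2$ and
\begin{equation}\label{eq:barrier}
(g''+\kappa g')(t_0)=-\int\nabla\varphi\cdot\dv\Theta\dd x
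=\int\Theta:\mathrm dD^2\varphi\ge\int\rho_*\,\Sigma:\nabla^2\varphi\dd x .
\end{equation}
The integration by parts is justified with cut-off functions, because
$\Theta\in W^{1,1}$ and $\nabla\varphi$ is bounded. The last inequality holds because
$\Theta$ and the singular part of $D^2\varphi$ are positive semidefinite.

\emph{Step 3: the pressure term.} We apply $y\ge\lambda(1+\log y-\log\lambda)$, with
$\lambda=\lambda(t_0)$, to the eigenvalues of
$\Sigma^{1/2}\,\nabla^2\varphi\,\Sigma^{1/2}$. This gives
\[
\Sigma:\nabla^2\varphi\ge
\lambda\big[d-d\log\lambda+\log\det\Sigma+\log\det\nabla^2\varphi\big].
\]
By \eqref{eq:MA}, $\int\rho_*\log\det\nabla^2\varphi=h(\mu_\ell)-h(\rho_*)$. Gaussians
maximise the entropy among densities with a given covariance, and conditioning reduces
entropy, so
\[
\int\rho_*\log\det\Sigma+d\log(2\pi e)\ge2\mathcal S(f_\varepsilon(t_0))
\ge2\big(\chi_\varepsilon*\mathcal S(f)\big)(t_0).
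\]
Thus \eqref{eq:barrier} implies $(g''+\kappa g')(t_0)\ge r(t_0)$, where
\[
r=\lambda\big[d-d\log\lambda+2\chi_\varepsilon*\mathcal S(f)-h(\rho_\varepsilon)
+h(\mu_\ell)-d\log(2\pi e)\big].
\]
The function $r$ is continuous, since $\rho_\varepsilon$ is bounded and is continuous
in time in $L^1((1+|x|^2)\dd x)$.

Take a $C^2$ function $\psi$ with $\psi''+\kappa\psi'=r$, and use the time variable
$\int_0^te^{-\kappa s}\dd s$. In this variable the continuous function
$\Phi_{\varepsilon,\ell}-\psi$ is touched from below at each point by a $C^2$ function
whose second derivative at that point is nonnegative. It is therefore convex. This
means that
\[
\Phi_{\varepsilon,\ell}''+\kappa\Phi_{\varepsilon,\ell}'\ge r
\qquad\text{in the sense of distributions on }(\varepsilon,\infty).
\]

\emph{Step 4: passage to the limit.} Let $\varepsilon\to0$ and $\ell\to\infty$. Then
$\rho_\varepsilon(t)\to\rho(t)$ in $W_2$, locally uniformly in $t$, and
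$\mu_\ell\to\mu$ in $W_2$. Hence $\Phi_{\varepsilon,\ell}\to\Phi$ locally uniformly.
Moreover $h(\mu_\ell)\to\frac d2\log(2\pi e)$, and
$\chi_\varepsilon*\mathcal S(f)\to\mathcal S(f)$ in $L^1_{\rm loc}$. Finally, the
second moments of $\rho_\varepsilon$ are locally bounded, so $h(\rho_\varepsilon)$ is
locally bounded above and $\limsup h(\rho_\varepsilon(t))\le h(\rho(t))$. Fatou's lemma
concludes the proof.
\end{proof}

We now return to the rescaled variables. By \eqref{eq:moments}, $m''+\kappa m'=2E$,
and by \eqref{eq:abc}, $a''+\kappa a'=2c$. Substituting $m=2a\xi$ we get
\[
\xi''+(4\eta+\kappa)\xi'+\frac{2c}a\,\xi=\frac Ea=\frac{\K}a+2\eta\xi'+2\eta^2\xi ,
\]
that is,
\[
\xi''+\Lambda\xi'+2\omega^2\xi=\frac{\K}a .
\]
By \eqref{eq:coeff}, the function $y=\Phi/R$ satisfies
$y''+\Lambda y'+\omega^2y=(\Phi''+\kappa\Phi')/R$. Subtracting these identities and
using \eqref{eq:DPhi},
\begin{equation}\label{eq:Dexact}
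D''+\Lambda D'=\frac{\K}a+\omega^2\Big(\frac d2-\xi-D\Big)-\frac{\Phi''+\kappa\Phi'}R .
\end{equation}
Next we take $\lambda=\theta/R$ in Proposition~\ref{prp:Phi} and express
$\mathcal S(f)$ and $h(\rho)$ through \eqref{eq:split}. All the logarithms cancel, and
we obtain
\[
\frac{\Phi''+\kappa\Phi'}R\ge\omega^2\Big[\frac d2+\frac{\K}\theta-2H_v+H_x-\xi\Big].
\]
Since $\omega^2/\theta=1/a$, inserting this into \eqref{eq:Dexact} gives the announced
inequality.

\begin{cor}\label{cor:second}
Every admissible flow satisfies $D''+\Lambda D'\le\omega^2(2H_v-H_x-D)$ in the sense
of distributions on $(0,\infty)$.
\end{cor}

\section{Convergence with rates}\label{sect:rates}

\subsection{The Lyapunov functional}

Let $f$ be an admissible flow. For constants $N\ge0$ and $\beta\in[0,1)$ to be chosen,
we define
\[
k=\frac1{\tau+N},\qquad L=H+\frac k{\omega^2}D'+\beta D .
\]
Since $k'=-k^2$, \eqref{eq:coeff} gives
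$(k/\omega^2)'=(k/\omega^2)(2\Lambda-2\gamma-k)$. By Lemma~\ref{lem:diss} and
Corollary~\ref{cor:second}, in the sense of distributions,
\[
L'+kL\le-(2\gamma-3k)H_v-k(1-\beta)D
+\Big[\beta-\frac k{\omega^2}(2\gamma-\Lambda)\Big]D' .
\]
Note that $H_x$ has cancelled. By Lemma~\ref{lem:D}, the right-hand side is nonpositive
provided that
\begin{equation}\label{eq:cond}
\omega^2\Big[\beta-\frac k{\omega^2}(2\gamma-\Lambda)\Big]^2\le k(1-\beta)(2\gamma-3k)
\qquad\text{for all }\tau\ge1 .
\end{equation}
In that case $(\tau+N)L$ agrees almost everywhere with a nonincreasing function.

Suppose in addition that $c_-H\le L\le c_+H$ almost everywhere, with $c_->0$. Then,
for almost all $s<t$,
\[
c_-(t+1+N)H(t)\le c_+(s+1+N)H(s)\le c_+(s+1+N)H(0).
\]
Letting $s\to0$ and using that $H$ is nonincreasing, we find
\begin{equation}\label{eq:decay}
H(t)\le\frac{c_+}{c_-}\,\frac{1+N}{t+1+N}\,H(0)\qquad\text{for all }t\ge0 .
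\end{equation}

\paragraph{The frictionless case.} For $\kappa=0$, \eqref{eq:abc0} gives
\[
\gamma=\frac2\tau,\qquad\Lambda=\frac3\tau,\qquad\omega^2=\frac3{4\tau^2}.
\]
We take $N=0$ and $\beta=2/3$. Both sides of \eqref{eq:cond} are then equal to
$1/(3\tau^2)$. Moreover,
\[
L=(H_x-D)+\frac53D+H_v+\frac{4\tau}3D',\qquad H_x-D\ge0,\qquad
\frac{4\tau}3|D'|\le\frac4{\sqrt3}\sqrt{DH_v}.
\]
The quadratic forms $\frac53y_1^2+y_2^2\pm\frac4{\sqrt3}y_1y_2$ have eigenvalues
$c_-=(4-\sqrt{13})/3<1$ and $c_+=(4+\sqrt{13})/3>1$. Since $H=(H_x-D)+D+H_v$, we
conclude that $c_-H\le L\le c_+H$, and $c_+/c_-<20$.

\paragraph{The case with friction.} For $\kappa=1$ we take $\beta=0$. Condition
\eqref{eq:cond} becomes
\[
\tau+N\ge\frac a2\,(2\gamma-\Lambda)^2+\frac32\,\theta .
\]
By \eqref{eq:abc1} we have $a=2\tau+O(1)$, $\eta=O(1/\tau)$ and $\theta=1+O(1/\tau)$,
so that $2\gamma-\Lambda=1+O(1/\tau)$. The right-hand side is thus a continuous
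function on $[1,\infty)$ equal to $\tau+O(1)$, and \eqref{eq:cond} holds for all large
$N$. Furthermore $1/\omega\le C\sqrt\tau$, so Lemma~\ref{lem:D} gives
\[
|L-H|\le\frac k\omega(D+H_v)\le\frac{C\sqrt\tau}{\tau+N}\,H\le\frac{C}{2\sqrt N}\,H .
\]
For a large absolute constant $N$ we can therefore take $c_-=1/2$ and $c_+=3/2$.

In both cases \eqref{eq:decay} applies, and we have obtained the following.

\begin{thm}\label{thm:adm}
Every admissible flow satisfies
$H(f(t)|G_{t+1})\le C_\kappa(1+t)^{-1}H(f(0)|G_1)$ for all $t\ge0$, where $C_0=20$ and
$C_1$ is an absolute constant.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:adm} to $f^n$ and use the weak lower semicontinuity of the
relative entropy. The $L^1$ bound follows from the Csisz\'ar--Kullback inequality
$\|f-g\|_{L^1}^2\le2H(f|g)$. If $\kappa=1$, the entropy of $G_\tau$ relative to
$\mathcal N(0,2\tau I)\otimes\mathcal N(0,I)$ equals
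\[
\frac d2\Big[\frac a{2\tau}+c-2-\log\frac{a\theta}{2\tau}\Big]\le\frac{Cd}\tau
\qquad\text{for }\tau\ge1 .
\]
The last assertion follows from the same inequality and the triangle inequality.
\end{proof}

\begin{rem}
For $\kappa=0$, \eqref{eq:current} and Theorem~\ref{thm:main} give
\[
\int\rho\,\Big|u-\frac{3x}{2(t+1)}\Big|^2\dd x\le20H_0 .
\]
Hence the energy of the deviation of the mean flow from a uniform expansion stays
bounded, while the total energy of $G_{t+1}$ grows linearly.
\end{rem}

\subsection{Optimality of the rates}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
By Definition~\ref{def:adm}(i), the first moments of $f^n$ evolve as for the linear
equation. The bound on the relative entropy controls the second moments, so the first
moments pass to the limit. Thus $\iint xf(t)$ equals $q+tp$ if $\kappa=0$, and
$q+(1-e^{-t})p$ if $\kappa=1$.

Let $\mathbf e$ be the direction of $p+\kappa q$ and let $Y=\mathbf e\cdot x/R$, which
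is a standard normal variable under $G$. By \eqref{eq:abc0} and \eqref{eq:abc1}, there
is $\delta>0$ such that $\iint Y(f-G)\ge\delta t^{-1/2}$ for large $t$.

Fix $M>0$. The Cauchy--Schwarz inequality and $\iint(\sqrt f-\sqrt G)^2\le H$ give
\[
\iint Y(f-G)\le M\|f-G\|_{L^1}+\sqrt H\,\Big(2\iint_{|Y|>M}Y^2(f+G)\Big)^{1/2}.
\]
We apply the inequality $\iint\psi f\le H+\log\iint e^\psi G$ to
$\psi=\frac14Y^2\mathbf 1_{|Y|>M}$. It shows that the last integral is at most
$4H+\epsilon(M)$, where $\epsilon(M)\to0$ as $M\to\infty$. By Theorem~\ref{thm:main},
we can fix $M$ so that the second term on the right is at most
$\frac\delta2t^{-1/2}$ for large $t$. Then
$\|f-G\|_{L^1}\ge\frac{\delta}{2M}t^{-1/2}$, and the bound for $H$ follows from the
Csisz\'ar--Kullback inequality.
\end{proof}

\section{Comparison with the collisionless solution}\label{sect:lin}

In this section $\kappa=0$ and \eqref{eq:kernel} holds. We work with a fixed
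approximate solution $f^n$ such that $H(f^n(0)|G_1)\le H_0+1$, and we write
$F(\tau)=f^n(\tau-1)$ for $\tau\ge1$. Constants depend only on $d$, $A_0$,
$\|A_1\|_{L^1}$ and $H_0$. For $z=(x,v)$ let
\[
|z|_\tau^2=\frac{6|x|^2}{\tau^3}-\frac{6\,x\cdot v}{\tau^2}+\frac{2|v|^2}\tau,
\qquad w_\tau=1+|z|_\tau^2 .
\]
Then $G_\tau$ is a constant multiple of $\tau^{-2d}e^{-|z|_\tau^2/2}$, and $w_\tau$ is
comparable to $1+|x|^2/\tau^3+|v|^2/\tau$. The semigroup is given by
\begin{equation}\label{eq:semigroup}
P_sg=\iint G_s\big(\cdot-(x+sv,v)\big)\,g(x,v)\dd x\dd v .
\end{equation}
In particular,
\begin{equation}\label{eq:weight}
\iint w_{2T}\,|P_{2T-s}g|\le C\iint w_s|g|\qquad\text{for }T\le s\le2T .
\end{equation}

The idea is that the part of $F$ lying below a large multiple of $G$ hardly collides,
whatever the rest of the gas does. The entropy estimate shows that this part is almost
everything.

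\begin{lem}\label{lem:tail}
For $T\ge1$ and $K=9\sqrt T$ we have $\iint w_T\,(F(T)-KG_T)_+\le C/T$.
\end{lem}

\begin{proof}
Let $r=F(T)/G_T$. We bound $\iint w_T\,rG_T$ over the set $\{r>K\}$. On this set
$\log r\ge2$, so $r\log r\le2(r\log r-r+1)$. On the part where $|z|_T^2\le8\log r$ we
have $w_T\le9\log r$. Its contribution is therefore at most
$18H(F(T)|G_T)\le C/T$, by Theorem~\ref{thm:adm}. On the remaining part
$K<r<e^{|z|_T^2/8}$, whence $r\le K^{-2}e^{3|z|_T^2/8}$. Its contribution is at most
$CK^{-2}$.
\end{proof}

\begin{lem}\label{lem:dyadic}
For $T\ge1$, the function $\mathcal R_T=F(2T)-P_TF(T)$ has zero mass and zero first
moments, and
\[
\iint w_{2T}\,|\mathcal R_T|\le\frac CT .
\]
\end{lem}

\begin{proof}
We have $\mathcal R_T=\int_T^{2T}P_{2T-s}Q_n(F(s))\dd s$. The adjoint of $P_s$
preserves the span of $1$, $x$, $v$, $|x|^2$, $x\cdot v$ and $|v|^2$, and these
functions are collision invariants. Hence $\mathcal R_T$ has zero integral against
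$1$, $x$, $v$ and $w_{2T}$. It suffices then to estimate its negative part.

Write $Q_n(F)=Q_n^+(F)-\nu F$ with $Q_n^+(F)\ge0$. The collision frequency $\nu$ is
bounded for fixed $n$, and $0\le\nu\le A*_vF$. Let $U(s',s)$ be the evolution family
of the linear equation with the additional absorption term $-\nu$. It is positivity
preserving and dominated by $P_{s'-s}$. Put $F^\flat=\min(F(T),KG_T)$, with $K$ as in
Lemma~\ref{lem:tail}. Then $U(s,T)F^\flat\le KG_s$, and two applications of Duhamel's
formula give
\[
F(2T)\ge U(2T,T)F^\flat\ge P_TF^\flat-K\int_T^{2T}P_{2T-s}\big(\nu(s)G_s\big)\dd s .
\]
By \eqref{eq:weight} and Lemma~\ref{lem:tail},
\begin{equation}\label{eq:neg}
\iint w_{2T}\,(\mathcal R_T)_-\le\frac CT+CK\int_T^{2T}\iint w_s\,G_s\,\nu(s)\dd s .
\end{equation}

Since $w_sG_s\le Cs^{-2d}e^{-|v|^2/(Cs)}$, assumption \eqref{eq:kernel} implies
\[
\int A(v-v_*)\,(w_sG_s)(x,v)\dd v\le Cs^{-3d/2}\big(\sqrt s+|v_*|\big),
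\]
uniformly in $x$. We integrate this against $F(s,x,v_*)$. By
Definition~\ref{def:adm}(ii), $\iint|v|F(s)\le C\sqrt s$, so
$\iint w_sG_s\nu(s)\le Cs^{(1-3d)/2}$. The last term of \eqref{eq:neg} is thus at most
$CT^{2-3d/2}$, which is at most $C/T$ because $d\ge2$.
\end{proof}

\begin{lem}\label{lem:taylor}
Let $g\in L^1_2$ have zero mass and zero first moments. Then, for $T\ge1$ and $s\ge0$,
\[
\|P_sg\|_{L^1}\le\frac{CT}{T+s}\iint w_T\,|g| .
\]
\end{lem}

\begin{proof}
For $s\le T$ this follows from the contraction property in $L^1$. Let $s>T$. The second
derivative of $G_s$ along a vector $y\in\R^{2d}$ has $L^1$ norm at most $2|y|_s^2$, so
\[
\|G_s(\cdot-y)-G_s+y\cdot\nabla G_s\|_{L^1}\le|y|_s^2 .
\]
We insert this in \eqref{eq:semigroup} with $y=(x+sv,v)$. The terms of order zero and
one vanish by hypothesis, and
$|y|_s^2\le C(|x|^2/s^3+|v|^2/s)\le C(T/s)\,w_T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
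We may assume $\tau=t+1\ge2$. Let $T_i=2^{-i}\tau$, and choose $l\le\log_2\tau$ with
$T_l\in[1,2)$. Then
\[
F(\tau)-P_{\tau-1}F(1)=\sum_{i=1}^lP_{\tau-2T_i}\mathcal R_{T_i}
+P_{\tau-T_l}\big(F(T_l)-P_{T_l-1}F(1)\big).
\]
By Lemma~\ref{lem:dyadic} and Lemma~\ref{lem:taylor} with $T=2T_i$, each term of the
sum has $L^1$ norm at most $C/\tau$. The function $F(T_l)-P_{T_l-1}F(1)$ has zero mass
and zero first moments, and it is bounded in $L^1_2$. So the last term is also at most
$C/\tau$. We conclude that
\[
\|f^n(t)-P_tf^n(0)\|_{L^1}\le C\,\frac{\log(2+t)}{1+t},
\]
and the first assertion follows by weak lower semicontinuity of the norm.

For the second one we apply Lemma~\ref{lem:taylor}, with $T=1$, to
$f_0-G_1(\cdot-(q,p))$. It gives
\[
\|P_tf_0-G_\tau(\cdot-y)\|_{L^1}\le C/\tau,\qquad y=(q+tp,p).
\]
Now $y=(\tau p,p)+(q-p,0)$, so $|y|_\tau=\sqrt{2/\tau}\,|p|+O(\tau^{-3/2})$. Finally,
if $Z$ is a standard normal variable,
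\[
\|G_\tau(\cdot-y)-G_\tau\|_{L^1}=2\,\mathbb P\big(|Z|\le\tfrac12|y|_\tau\big)
=\sqrt{2/\pi}\,|y|_\tau+O(|y|_\tau^3).\qedhere
\]
\end{proof}

\appendix
\section{Appendix: the approximate solutions}

We verify here that the approximation scheme fits Definition~\ref{def:adm}. A splitting
argument allows us to do so without regularising the datum.

\begin{prp}\label{prp:approx}
Let $\kappa\in\{0,1\}$, let $B_n$ be a bounded kernel and let $f_0$ satisfy
\eqref{eq:data}. The equation
\begin{equation}\label{eq:mild}
f(t)=P_tf_0+\int_0^tP_{t-s}Q_n(f(s))\dd s
\end{equation}
has a unique solution in $C([0,\infty);L^1)$, and this solution is an admissible flow.
\end{prp}

\begin{proof}
The bilinear operator $Q_{B_n}$ is bounded on $L^1(\R^d_v)$. Thanks to the
normalisation in \eqref{eq:Qn}, the map $Q_n$ is globally Lipschitz on $L^1(\R^{2d})$.
Since $|v'|^2\le|v|^2+|v_*|^2$, it also satisfies
$\|Q_n(g)\|_{L^1_2}\le C_n\|g\|_{L^1_2}$. The semigroup $P_t$ is strongly continuous on
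both spaces. Picard iteration gives a unique global solution, locally bounded in
$L^1_2$, and \eqref{eq:mild} shows that it is continuous in $L^1_2$.

For almost every $x$ we have $\int(1,v,|v|^2)Q_n(f)\dd v=0$. Testing the equation with
$\phi(x)$, $\phi(x)v$ and $|v|^2$, for $\phi\in C_c^\infty$, gives properties (i) and
(ii).

It remains to prove that $f\ge0$ and that (iii) holds. Let $\mathcal C_\delta$ be the
flow of $\partial_tg=Q_n(g)$ in $L^1$ at time $\delta$. For $g\ge0$ and fixed $x$, this
is the spatially homogeneous Boltzmann equation with a bounded kernel, up to a constant
change of time scale. For data of finite mass, energy and entropy, that equation
preserves positivity, mass, momentum and energy, and does not decrease
$h$~\cite{Ark}. The linear flow $P_t$ preserves positivity and satisfies (iii). Hence
\[
f_\delta(t)=P_{t-i\delta}(\mathcal C_\delta P_\delta)^if_0,\qquad
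i\delta\le t<(i+1)\delta,
\]
is nonnegative, satisfies (iii) with $s=0$, and has the same $L^1_2$ norm as $P_tf_0$.

Since $Q_n$ is Lipschitz, $\mathcal C_\delta g=g+\delta Q_n(g)+O(\delta^2\|g\|_{L^1})$.
Thus, on bounded time intervals,
\[
f_\delta(t)=P_tf_0+\delta\sum_{1\le i\le t/\delta}
P_{t-i\delta}Q_n\big(f_\delta(i\delta^-)\big)+O(\delta)\qquad\text{in }L^1 .
\]
We compare this with the Riemann sums of \eqref{eq:mild}. The discrete Gronwall lemma
shows that $f_\delta\to f$ in $L^1$, locally uniformly in time, and in particular
$f\ge0$. Under $L^1$ convergence with bounded second moments, $h$ is upper
semicontinuous and $I$ is lower semicontinuous. Therefore $f$ satisfies (iii) with
$s=0$. Then $f(s)$ satisfies \eqref{eq:data} for every $s$, and by uniqueness we may
restart the argument from time $s$.
\end{proof}

\end{document}
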